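\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,booktabs,enumerate}
\usepackage[margin=.8in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\DTT}{\mathrm{DTT}}
\newcommand{\QTT}{\mathrm{QTT}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}

\title{Quantile and Distribution Treatment Effects on the Treated with an Unknown Link Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Distributional Difference-in-Differences methods impose parallel trends on distribution functions transformed by a link, which the researcher must know. This paper shows that the link can be learned instead. One control group and three pre-treatment periods suffice, without covariates and with group and time effects that vary freely with the outcome threshold. Under smoothness and overlap conditions on the pre-treatment distributions, the link and the counterfactual distribution are point identified for almost every data-generating process. An estimator based on linear least squares converges at the rate $\sqrt N$ to a Gaussian process, and the bootstrap is valid, under staggered adoption and with panels or repeated cross-sections. Identification fails on an open set of processes with two pre-treatment periods, and it generally fails for finitely supported outcomes.
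\end{abstract}

\section{Introduction}

A Difference-in-Differences (DiD) analysis of a whole outcome distribution must choose a scale on which untreated distribution functions (DFs) move in parallel. The choice is part of the identifying assumption, and different scales give different counterfactuals; see Roth and Sant'Anna (2023) and Wooldridge (2023). Economic theory seldom selects one.

The closest work is Djuazon and Tsyawo (2024). For a \emph{known} link $\Phi$, their Theorem 1 identifies the counterfactual DF of the treated under staggered adoption. Their Theorems 2 and 3 give a $\sqrt N$ Gaussian limit and bootstrap validity under a general sampling scheme. They use additional periods and groups to test the chosen link. Fern\'andez-Val et al.\ (2024) also take the link as known, and Kim and Wooldridge (2025) use the identity link.

Existing ways of avoiding this choice change the model or the target. Athey and Imbens (2006), Ghanem et al.\ (2023) and Hounyo (2026) require a time-invariant map between the ranks of the two groups. The link model implies such a map when the group effect is the same at all thresholds, but not in general. Ryu (2026) studies the sign of a mean effect across Box--Cox transformations of the outcome. Horowitz (2001) recovers the unknown link of an additive model from continuously distributed covariates. Here the only regressors are group and period indicators, each with its own unknown coefficient function.

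This paper removes the assumption that the link is known from the three theorems of Djuazon and Tsyawo (2024). It requires six untreated group-period cells, formed by two groups in three periods or three groups in two periods. Their DFs must be smooth on an interval and overlap there. Elsewhere, and in all other cells, outcomes may have mass points. For almost every such process, the link is identified among all continuous strictly increasing links, and the counterfactual DF is estimable at the same rate as when the link is known.

These requirements make the result narrower than the known-link theory, and restrictions of this kind are unavoidable. Section \ref{sec:ex} shows that identification can fail with four cells, with finitely supported outcomes, and at exceptional six-cell processes. The asymptotic results hold at a fixed process. They are not claimed to be uniform near the exceptional ones, and the estimator is not claimed to be efficient.

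The argument treats the pre-trend restrictions as linear functional equations for $\Phi^{-1}$. The equations connect values of $\Phi^{-1}$ along a graph. An explicit energy inequality shows that they are stable on the tree covering this graph, and a trace calculation transfers the stability to functions on the line. That calculation adapts the method of Mohanty et al.\ (2020) for random signings of graphs with no two short cycles close together. It also uses the graph foldings of Stallings (1983) and the factorisation of Green functions on trees (Woess, 2000). Controlling close returns of orbits by random perturbation is in the spirit of Kaloshin and Hunt (2007). The estimation theory uses Riesz representers as in Ai and Chen (2003).

Section \ref{sec:model} sets out the model and the identification result. Section \ref{sec:asy} treats estimation and inference, and Section \ref{sec:conc} concludes. All proofs are in the supplementary material.

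\section{The Model}\label{sec:model}

\subsection{Setup}

Periods run from $-\mathcal T$ to $T$. The group $G\in\mathcal G\subseteq\{1,\dots,T,\infty\}$ is the first period of treatment, which is absorbing. Write $F_{gt}$ for the DF of the observed outcome $Y_t$ given $G=g$, and $F^0_{gt}$ for that of the untreated potential outcome $Y_t(0)$. Let $\mathcal I$ be the set of quadruples $(g,t,h,s)$ of groups $g,h$ and periods $s,t$ with $s<g\le t<h$. A cell $c=(g,s)$ is \emph{untreated} if $s<g$.

Two sets of thresholds appear. Effects are wanted on an arbitrary set $\Y$, and the link is learned on a compact interval $\J$.

\subsection{Parameters of interest}

The distribution and quantile treatment effects on the treated are
\[
\DTT_{gt}(y)=F_{gt}(y)-F^0_{gt}(y),\qquad
\QTT_{gt}(\tau)=F_{gt}^{\leftarrow}(\tau)-(F^0_{gt})^{\leftarrow}(\tau),
\]
where $F^\leftarrow(\tau)=\inf\{y:F(y)\ge\tau\}$ and $t\ge g$. Their only unobserved ingredient is $F^0_{gt}$.

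\subsection{Identification}

The first two assumptions are those of Djuazon and Tsyawo (2024), except that the link is unknown.

\begin{assumption}[Parallel Trends with an Unknown Link]\label{ass:PT}
There is an unknown continuous and strictly increasing DF $\Phi$ on $\R$, with inverse $L$, such that for all $y\in\Y\cup\J$ and $(g,t,h,s)\in\mathcal I$,
\[
L(F^0_{gt}(y))-L(F^0_{gs}(y))=L(F^0_{ht}(y))-L(F^0_{hs}(y)).
\]
\end{assumption}

\begin{assumption}[No Anticipation]\label{ass:NA}
$F^0_c=F_c$ for every untreated cell $c$.
\end{assumption}

A \emph{rectangle} $R$ is a set of four untreated cells formed by two groups $g<h$ and two periods $s,s'$. Let $\varepsilon_{Rc}=\pm1$ be the signs of its double difference. Subtracting the restrictions for $(g,g,h,s)$ and $(g,g,h,s')$ gives
\begin{equation}\label{eq:rect}
\sum_{c\in R}\varepsilon_{Rc}\,L(F_c(y))=0,\qquad y\in\J .
\end{equation}
The only unknown in \eqref{eq:rect} is $L$.

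\begin{assumption}[Six Overlapping Cells]\label{ass:block}
There are an interval $[u_0,u_1]\subset(0,1)$ and a block $\mathcal C$ of untreated cells, formed by two groups and three periods or by three groups and two periods, with the following properties.
\begin{enumerate}[(a)]
\item For $c\in\mathcal C$, the index $a_c:=L\circ F_c$ is $C^3$ with positive derivative on $\J$, and $[u_0,u_1]$ lies in the interior of $F_c(\J)$.
\item There are $y_1<y_2<y_3<y_4$ in $\J$ for which the intervals $[\min_{c\in\mathcal C}F_c(y_i),\max_{c\in\mathcal C}F_c(y_i)]$ are disjoint and contained in $(u_0,u_1)$.
\end{enumerate}
\end{assumption}

Part (b) involves only observed DFs. Given (a), it holds if the six DFs differ by less than $(u_1-u_0)/4$. If the six distributions have positive densities on a common interval of support, it holds for all sufficiently large $\J$ and $[u_0,u_1]$, however different the distributions are.

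Since $L$ matters only up to location and scale, normalise $L(u_0)=0$ and $L(u_1)=1$. Let $V\subset\R^{\mathcal C}$ be the four-dimensional space of arrays of the form $\beta_g+\gamma_s$. By \eqref{eq:rect}, $a=(a_c)$ takes values in $V$. Let $\A$ be the open subset of $C^3(\J;V)$ on which Assumption \ref{ass:block} holds with $a_c$ and $[0,1]$ in place of $F_c$ and $[u_0,u_1]$.

``Almost every'' is meant in the sense of prevalence (Hunt et al., 1992), with the following explicit perturbation. Fix a smooth $\zeta$ equal to one on $[-1,1]$ and supported in $[-2,2]$. Call $\zeta_{li}(y)=\zeta(2^ly-i)$ a \emph{bump} of scale $l$, and the set $|2^ly-i|\le1$ its \emph{plateau}. Put
\[
\Xi=\sum_{l\ge1}l^{-l}\sum_{i\in\mathbb Z}\theta_{li}\,\zeta_{li},
\]
where the $\theta_{li}$ are i.i.d.\ with a compactly supported Lipschitz density on $V$.

\begin{definition}[Almost Every Process]
A property holds for almost every $a\in\A$ if, for every $a^0\in C^3(\J;V)$, there is probability zero that $a^0+\Xi$ belongs to $\A$ and lacks the property.
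\end{definition}

The perturbation $\Xi$ is infinitely differentiable and can be made as small as desired, so the results do not rest on roughness of the DFs.

\begin{theorem}[Identification]\label{thm:id}
Suppose Assumptions \ref{ass:PT}--\ref{ass:block} hold. For almost every $a\in\A$, the observed DFs determine the normalised $L$ on $[u_0,u_1]$, among all links allowed by Assumption \ref{ass:PT}. Consequently, for every $(g,t,h,s)\in\mathcal I$,
\begin{equation}\label{eq:cf}
F^0_{gt}(y)=L^{-1}\big(L(F_{gs}(y))+L(F_{ht}(y))-L(F_{hs}(y))\big)
\end{equation}
is identified at every $y\in\Y$ at which the four probabilities in \eqref{eq:cf} lie in $[u_0,u_1]$.
\end{theorem}

Thus $\DTT_{gt}$ is identified at these thresholds. So is $\QTT_{gt}(\tau)$ when they include a neighbourhood of the counterfactual $\tau$-quantile. One block serves all treated groups and periods, and the exceptional subset of $\A$ does not depend on the true link.

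\subsection{Examples}\label{sec:ex}

The first example shows that ``almost every'' cannot be replaced by ``every''.

\begin{example}
Take two groups and one post-treatment period. Let $F^0_{hs}(y)=\Phi(y+\gamma_s)$ and $F^0_{gs}(y)=\Phi(y+\beta+\gamma_s)$, where $\gamma_s=\tau s$ for $s\le0$ and $\beta,\gamma_1\notin\tau\mathbb Z$. For small $\epsilon$, the inverse link $L+\epsilon\sin(2\pi L/\tau)$ satisfies every equation \eqref{eq:rect} and gives a different counterfactual DF. This holds for any number of pre-treatment periods.
\end{example}

The requirements of six cells and of a continuous component cannot be dropped either.

\begin{proposition}[Failures of Identification]\label{prop:neg}
Suppose Assumptions \ref{ass:PT} and \ref{ass:NA} hold.
\begin{enumerate}[(a)]
\item Let there be two groups $g,h$ and periods $-1,0,1$, and let $\Y\subseteq\J$. Suppose all $L\circ F^0_c$ are $C^k$ with positive derivative on $\J$, where $1\le k\le\infty$. Suppose $F_{g0}-F_{h0}$ and $F_{h0}-F_{h,-1}$ have no zero in $\J$. Take any $y\in\Y$ at which $F_{h1}$ lies strictly between $F_{h,-1}$ and $F_{h0}$ and differs from $F_{g,-1}$ and $F_{g0}$. Then $F^0_{g1}(y)$ is not identified, even among links that differ from $\Phi$ by a $C^k$ change of index.
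\item In any design, suppose the untreated cells have finite supports. Then $F^0_{gt}(y)$ is not identified unless it equals one of the finitely many values of their DFs.
\end{enumerate}
\end{proposition}

The conditions in (a) define an open set and are compatible with any degree of overlap. With one control group, three is therefore the smallest number of pre-treatment periods for which Theorem \ref{thm:id} holds.

\section{Asymptotic Theory}\label{sec:asy}

\subsection{Sampling}

Let $S_t$ indicate that a unit is observed in period $t$, and let $W=(G,(S_t,S_tY_t)_t)$.

\begin{assumption}[Random Sampling]\label{ass:samp}
$W_1,\dots,W_N$ are i.i.d. Each $S_t$ is independent of $(Y_t,G)$, and $\pi_t=\E S_t$ and $p_g=\Prob(G=g)$ are positive.
\end{assumption}

This is the scheme of Djuazon and Tsyawo (2024). It covers balanced, unbalanced and rotating panels and repeated cross-sections, with unrestricted dependence within units. Let $\widehat F_c$ be the empirical DF of the observations in cell $c=(g,s)$. Its influence function is
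\[
\psi_c(W;y)=\frac{S_s\one\{G=g\}}{\pi_sp_g}\big(\one\{Y_s\le y\}-F_c(y)\big),
\]
and $\sqrt N(\widehat F_c-F_c)$ converges weakly to a Gaussian process $\mathbb G_c$.

\subsection{Estimation}

Set $\Delta=N^{-1/10}$ and $K=\lceil N^{1/100}\rceil$. These exponents are chosen for convenience in the proofs. For each of the three rectangles $R\subset\mathcal C$, retain the points $y\in\Delta\mathbb Z$ at which $\widehat F_c(y)\in[u_0,u_1]$ for all $c\in R$. For functions $e=(e_R)$ on the retained points, define
\[
\|e\|_N^2=\sum_R\Big\{\Delta\sum_y e_R(y)^2+\Delta^{-1}\sum_y\big(e_R(y+\Delta)-e_R(y)\big)^2\Big\},
\]
where the last sum runs over consecutive retained points. Put $\widehat{\mathsf A}_Rf=\sum_{c\in R}\varepsilon_{Rc}\,f\circ\widehat F_c$.

The estimator $\widehat L$ minimises $\|\widehat{\mathsf A}f\|_N$ over polynomials of degree at most $K$ with $f(u_0)=0$ and $f(u_1)=1$. This is a linear least squares problem. Define $\widehat F^0_{gt}$ by substituting $\widehat L$ and the empirical DFs in \eqref{eq:cf}, and let $\widehat\DTT_{gt}=\widehat F_{gt}-\widehat F^0_{gt}$. The proofs show that these are well defined with probability tending to one.

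\subsection{Weak Convergence}

Fix $(g,t,h,s)\in\mathcal I$.

\begin{assumption}[Regularity]\label{ass:reg}
$\Phi$ is infinitely differentiable with positive derivative near $[0,1]$. As $y$ ranges over $\Y$, the four probabilities in \eqref{eq:cf} stay in a compact subset of $(u_0,u_1)$.
\end{assumption}

\begin{theorem}[Weak Convergence]\label{thm:clt}
Suppose Assumptions \ref{ass:PT}--\ref{ass:reg} hold. For almost every $a\in\A$, the following hold jointly with the convergence of the empirical DFs, and all limits are tight mean-zero Gaussian processes.
\begin{enumerate}[(a)]
\item $\sqrt N(\widehat L-L)\rightsquigarrow\mathbb L$ in $C[u_0,u_1]$.
\item $\sqrt N(\widehat F^0_{gt}-F^0_{gt})\rightsquigarrow\mathbb G^0_{gt}$ in $\ell^\infty(\Y)$, where
\[
\mathbb G^0_{gt}=\frac{L'(F_{gs})\mathbb G_{gs}+L'(F_{ht})\mathbb G_{ht}-L'(F_{hs})\mathbb G_{hs}}{L'(F^0_{gt})}
+\frac{\mathbb L(F_{gs})+\mathbb L(F_{ht})-\mathbb L(F_{hs})-\mathbb L(F^0_{gt})}{L'(F^0_{gt})}.
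\]
\item $\sqrt N(\widehat\DTT_{gt}-\DTT_{gt})\rightsquigarrow\mathbb G_{gt}-\mathbb G^0_{gt}$ in $\ell^\infty(\Y)$.
\end{enumerate}
\end{theorem}

The first fraction in (b) is the limit when the link is known. The second accounts for estimating it.

\subsection{Bootstrap Validity}

Draw $N$ units with replacement and recompute all estimators, including $\widehat L$. A star marks the results.

\begin{theorem}[Bootstrap Validity]\label{thm:boot}
Under the conditions of Theorem \ref{thm:clt}, and for almost every $a\in\A$, the processes $\sqrt N(\widehat L^*-\widehat L)$, $\sqrt N(\widehat F^{0*}_{gt}-\widehat F^0_{gt})$ and $\sqrt N(\widehat\DTT{}^*_{gt}-\widehat\DTT_{gt})$ converge jointly to the same limits, conditionally on the data and in probability.
\end{theorem}

The bootstrap therefore gives joint uniform bands for $F_{gt}$ and $F^0_{gt}$ on $\Y$. Inverting them as in Chernozhukov et al.\ (2020) gives bands for $\QTT_{gt}$, also when the post-treatment outcome has mass points.

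\section{Conclusion}\label{sec:conc}

The pre-trend restrictions of distributional DiD do more than test a chosen link. With six smooth and overlapping untreated cells, they almost always determine it, accurately enough to preserve $\sqrt N$ inference on the counterfactual distribution. Efficient weighting of the restrictions, finite-sample performance, and inference that remains valid near the exceptional processes are not addressed here.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Ai, C. and X. Chen (2003). Efficient estimation of models with conditional moment restrictions containing unknown functions. \emph{Econometrica} 71.
\item Athey, S. and G. Imbens (2006). Identification and inference in nonlinear difference-in-differences models. \emph{Econometrica} 74.
\item Chernozhukov, V., I. Fern\'andez-Val, B. Melly and K. W\"uthrich (2020). Generic inference on quantile and quantile effect functions for discrete outcomes. \emph{Journal of the American Statistical Association} 115.
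\item Djuazon, N. and E. S. Tsyawo (2024). Quantile and distribution treatment effects on the treated with possibly non-continuous outcomes. arXiv:2408.07842.
\item Fern\'andez-Val, I., J. Meier, A. van Vuuren and F. Vella (2024). A simple distributional difference-in-differences estimator for univariate and bivariate outcomes. arXiv:2409.02311.
\item Ghanem, D., D. K\'edagni and I. Mourifi\'e (2023). Evaluating the impact of regulatory policies on social welfare in difference-in-difference settings. arXiv:2306.04494.
\item Horowitz, J. (2001). Nonparametric estimation of a generalized additive model with an unknown link function. \emph{Econometrica} 69.
\item Hounyo, U. (2026). Identification contacts: inference on policy effects with discrete outcomes. arXiv:2612.43979.
\item Hunt, B., T. Sauer and J. Yorke (1992). Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces. \emph{Bulletin of the American Mathematical Society} 27.
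\item Kaloshin, V. and B. Hunt (2007). Stretched exponential estimates on growth of the number of periodic points for prevalent diffeomorphisms I. \emph{Annals of Mathematics} 165.
\item Kim, D. and J. Wooldridge (2025). Difference-in-differences estimator of quantile treatment effect on the treated. \emph{Journal of Business \& Economic Statistics} 43.
\item Mohanty, S., R. O'Donnell and P. Paredes (2020). Explicit near-Ramanujan graphs of every degree. \emph{Proceedings of STOC}; arXiv:1909.06988.
\item Roth, J. and P. Sant'Anna (2023). When is parallel trends sensitive to functional form? \emph{Econometrica} 91.
\item Ryu, K. (2026). Treatment effect identification when the transformation is unknown: generalized difference-in-differences over the Box--Cox family. arXiv:2612.25411.
\item Stallings, J. (1983). Topology of finite graphs. \emph{Inventiones Mathematicae} 71.
\item Woess, W. (2000). \emph{Random Walks on Infinite Graphs and Groups}. Cambridge University Press.
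\item Wooldridge, J. (2023). Simple approaches to nonlinear difference-in-differences with panel data. \emph{Econometrics Journal} 26.
\end{list}}

\newpage
\appendix
\setcounter{equation}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theequation}{S.\arabic{equation}}
\begin{center}{\Large\bf Supplementary Material}\end{center}

\section{Proofs of results in the main text}

Throughout, $C$ denotes a constant that may change from line to line, and $H^r$ is the $L^2$-Sobolev space of order $r$. Transposing if necessary, regard $\mathcal C$ as having two rows and three columns. Any three entries of an element of $V$ can be prescribed freely. Define
\[
\J_R=\{y\in\J:a_c(y)\in[0,1]\text{ for all }c\in R\},\qquad
A_R\chi=\sum_{c\in R}\varepsilon_{Rc}\,\chi\circ a_c\ \text{ on }\J_R,
\]
and $A=(A_R)$. The space $\mathcal X=\bigcap_{r<1/2}H^r(0,1)$ contains all bounded monotone functions. All three theorems rest on the following result.

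\begin{proposition}\label{prop:key}
For almost every $a\in\A$:
\begin{enumerate}[(a)]
\item every $\chi\in\mathcal X$ with $A\chi=0$ is affine;
\item there are $\sigma>0$ and $C$ such that the H\"older norm satisfies $\|\chi\|_{C^\sigma}\le C\|A\chi\|_{H^1}$ for all $\chi\in H^1(0,1)$ with $\chi(0)=\chi(1)=0$.
\end{enumerate}
\end{proposition}

Sections \ref{s:graph}--\ref{s:trace} supply the building blocks, and Section \ref{s:id} proves the proposition.

\subsection{The incidence graph}\label{s:graph}

The \emph{incidence graph} joins each \emph{threshold} $y\in\J$ to the six \emph{levels} $a_c(y)$, by edges labelled $c$. The labels at any node are distinct. A path is \emph{reduced} if consecutive labels differ, and a \emph{step} goes from a level through a threshold to a level. A \emph{tie} is a threshold with two equal values, and hence a double edge. A \emph{long cycle} is a simple cycle with at least four edges. Ties and long cycles are called \emph{defects}. The \emph{cover} is the disjoint union of the universal covering trees of the components.

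A \emph{pattern} is an abstract finite graph of thresholds and levels with distinct labels at each node. A \emph{bicycle} is a connected pattern with minimum degree at least two and one more edge than nodes. Every connected pattern with two independent cycles contains a bicycle. The following observation is used twice.
\begin{quote}
($*$) A bicycle without double edges has a spanning tree whose two omitted edges are at thresholds of degree at most three. At such a threshold, some element of $V$ equals one on the omitted edge and zero on the other edges.
\end{quote}
Indeed, only a figure eight has a node of degree four. If that node is a threshold, each of the two loops contains another threshold.

\begin{lemma}\label{lem:defect}
For almost every $a\in\A$:
\begin{enumerate}[(a)]
\item There are finitely many ties and countably many long cycles. No tie is adjacent to level $0$ or $1$. At each tie exactly one equality holds: between the two rows, between two columns, or between two cells in different rows and columns.
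\item Each component of the incidence graph has at most one defect.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a connected subgraph with $k$ distinct thresholds. They lie on the plateaux of $k$ bumps with disjoint supports, and there are countably many choices of bumps and labelled graph. Given the other coefficients of $\Xi$, the equalities between levels read $\Theta(\theta)=\Psi(y)$. Here $\theta\in V^k$, $y\in\J^k$, $\Theta$ is linear and $\Psi$ is Lipschitz. If there are $k$ equations with independent left sides, the area formula gives finitely many solutions almost surely. If there are $k+1$, there is almost surely none, because the image of $\Psi$ is Lebesgue null.

A spanning tree gives $k-1$ equations. Their left sides can be set at will by adding a constant array at each threshold. A defect gives one more equation. Modulo the tree equations, its left side is unaffected by constant arrays and involves exactly the thresholds of the defect. This proves the counts in (a), since for ties finitely many plateaux cover $\J$.

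Two such linear forms are independent if they come from two ties, from a tie and a long cycle, or from two different equalities at one tie. Two long cycles in a component without ties give a bicycle, whose $k+1$ equations are independent by ($*$). Finally, a tie adjacent to $0$ or $1$ gives two independent equations in one unknown.
\end{proof}

\subsection{An energy inequality on the cover}

Let $U\subseteq[0,1]$ be a closed interval whose interior contains all values $a_c(y_i)$ from Assumption \ref{ass:block}(b). A rectangle is \emph{available} at a threshold if its four values lie in $U$. An edge is available if it belongs to an available rectangle. For a function $v$ on the levels of the cover, let $|Av|^2(y)$ be the sum of the squared double differences $(A_Rv)(y)^2$ over available rectangles.

At each threshold, order the rows and columns so that the array is nondecreasing in both directions. This gives each edge a \emph{position} in $\{11,12,13,21,22,23\}$. The value $a_{(\pi)}(y)$ in position $\pi$ is continuous and strictly increasing in $y$. Hence the six edges at a level $x\in U$ occupy each position once, and the edge in position $\pi$ leads to $a_{(\pi)}^{-1}(x)$.

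If $x\le a_{(11)}(y_4)$, the edges in positions $11$ and $12$ are available. If $x\ge a_{(23)}(y_1)$, those in positions $23$ and $22$ are. Define the two \emph{inward} edges of $x$ to be the first pair when $x\le a_{(11)}(y_3)$, and the second pair otherwise.

The \emph{branch} of depth $M$ along an edge at $x$ consists of the nodes of the cover on reduced paths of at most $M$ steps that leave $x$ by that edge.

\begin{lemma}\label{lem:hardy}
With $\kappa=1.005$ and an absolute constant $C$, every finitely supported $v$ satisfies
\begin{equation}\label{eq:hardy}
\sum_{x\in U}v(x)^2\le C\sum_y|Av|^2(y).
\end{equation}
For a branch $\mathcal B$ of depth $M$ along an available edge at $x$,
\begin{equation}\label{eq:branch}
v(x)^2\le C\sum_{y\in\mathcal B}|Av|^2(y)+C\kappa^{-M}\sum_{x'\in\mathcal B\cap U}v(x')^2 .
\end{equation}
All sums run over nodes of the cover.
\end{lemma}

\begin{proof}
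Call a threshold left, middle or right according as $y<y_2$, $y\in[y_2,y_3]$ or $y>y_3$. Call it \emph{full} if all six values lie in $U$. A threshold sharing a level with a middle one lies in $(y_1,y_4)$ and is full. A threshold sharing a level with a left one is left or middle. A left threshold that has an available rectangle but is not full is \emph{partial}. Its available positions are $12,13,22,23$.

Give the available edges the following weights $\mu$, mirrored at right thresholds.
\[
\begin{array}{lcccccc}
\toprule
\text{position}&11&12&13&21&22&23\\ \midrule
\text{left, partial}&-&7&5&-&5&4\\
\text{left, full}&10&12&9&5&6&6\\
\text{middle}&12&12&12&12&12&12\\ \bottomrule
\end{array}
\]
For an available edge $c$ at $y$, let $\bar\mu_c$ be the total weight of the other available edges at the level $a_c(y)$. The claim is that every array $(v_d)$ on the available edges at $y$ with vanishing double differences satisfies
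\begin{equation}\label{eq:local}
\sum_{d\ne c}\bar\mu_dv_d^2\ge1.01\,\mu_cv_c^2 .
\end{equation}

In such an array, the difference between the rows is the same in every column. Let $c'$ be the other cell in the column of $c$. Minimising first within columns and then over the common difference shows that, for $v_c=1$, the minimum of the left side is
\begin{equation}\label{eq:min}
\Big(\frac1{\bar\mu_{c'}}+\frac1D\Big)^{-1},\qquad
D=\sum_{\text{other available columns }s}\Big(\frac1{\bar\mu_{1s}}+\frac1{\bar\mu_{2s}}\Big)^{-1}.
\end{equation}
At a middle threshold every $\bar\mu_d\ge25$, so \eqref{eq:min} is at least $12.5$.

At a left threshold, two facts bound $\bar\mu_c$ from below. First, the edges in positions $11$ and $12$ at the level $a_c(y)$ have weights at least $10$ and $7$. Second, if $a_{(\pi)}(y)\le a_c(y)$, the edge in position $\pi$ at that level leads to a threshold $y'\ge y$. Its weight is then at least that of position $\pi$ at $y$.

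There are five ways to order the positions by value consistently with the rows and columns. The next table lists the resulting lower bounds for $\bar\mu$, and the values of \eqref{eq:min} at those bounds, rounded down. Both are in the order $11,12,13,21,22,23$.
\[
\begin{array}{l|rrrrrr|rrrrrr}
\hline
\text{order of values}&\multicolumn{6}{c|}{\bar\mu}&\multicolumn{6}{c}{\text{minimum}}\\ \hline
11,12,13,21,22,23&7&10&22&31&36&42&12.9&12.9&10.2&5.3&6.6&8.3\\
11,12,21,13,22,23&7&10&27&22&36&42&11.5&13.5&10.0&5.4&6.8&8.8\\
11,12,21,22,13,23&7&10&33&22&27&42&11.8&12.6&9.6&5.5&7.0&9.1\\
11,21,12,13,22,23&7&15&27&17&36&42&10.4&13.4&11.3&5.5&8.8&9.8\\
11,21,12,22,13,23&7&15&33&17&27&42&10.5&12.5&10.8&5.6&9.1&10.1\\
\text{partial: }12,13,22,23&-&10&17&-&22&27&-&7.07&5.4&-&5.1&4.8\\ \hline
\end{array}
\]
The other partial order exchanges the entries of $13$ and $22$. Every minimum is at least $1.01$ times the corresponding weight, which proves \eqref{eq:local}.

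Projecting an arbitrary array onto the solutions and using $\bar\mu_d\le60$ gives
\[
\kappa\mu_cv_c^2\le\sum_{d\ne c}\bar\mu_dv_d^2+C|Av|^2(y).
\]
Root each tree of available edges at a level. Let $e_k$ be the sum of $\mu\,v(x)^2$ over the edges that lead away from the root from levels $x$ at $k$ steps. Then $\kappa e_k\le e_{k+1}+C\sum|Av|^2$, where the sum is over the intervening thresholds. Every level has two available edges, so $e_k\ge4\sum v(x)^2$ over levels at $k$ steps. Summing over $k$ gives \eqref{eq:hardy}. Iterating $M$ times within one branch gives \eqref{eq:branch}.
\end{proof}

\subsection{Localisation}\label{s:loc}

The later arguments need smooth coefficients. They must also avoid the ties and one further threshold. Let $a$ satisfy Lemma \ref{lem:defect}, and let $M$ be a large absolute constant, fixed below. Let $Z_0$ consist of the thresholds that are adjacent to level $0$ or $1$, or lie within $4M+4$ edges of a defect. This set is countable and meets each component in a finite set.

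Fix $y_0\notin Z_0$, and let $Z$ consist of $y_0$ and the ties. For small $\eta$, choose smooth cutoffs $\omega_R\in[0,1]$ supported in the interior of $\J$. Each vanishes near $Z$ and equals one on $\J_R$ at distance at least $\eta$ from $Z$, with one exception. At a tie between two columns, one rectangle formed by a tied column and the third column is \emph{kept}: its cutoff equals one on $\J_R$ near that tie. With $\J_c=\bigcup_{R\ni c}\operatorname{supp}\omega_R$,
\begin{equation}\label{eq:sep}
a_c\ne a_d\ \text{ on }\J_c\cap\J_d\qquad(c\ne d).
\end{equation}

For $\eta$ small, uniformly in $U$,
\begin{equation}\label{eq:hardy2}
\sum_{x\in U}v(x)^2\le C\sum_y\sum_{R\text{ available}}\omega_R(y)^2(A_Rv)(y)^2 .
\end{equation}
To prove this, consider a reduced path with at most $2M+2$ thresholds that begins and ends in $Z$. By Lemma \ref{lem:defect}(b) and the choice of $y_0$, all its thresholds are the same point of $Z$. By compactness, if the two ends are merely close to $Z$, then all its thresholds are close to $Z$.

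Let $X$ be the finite set of levels in $[0,1]$ adjacent to $Z$. Call a level \emph{trapped} if its two inward edges lead to the same threshold. That threshold is then a tie between two columns and has no other trapped level. Every untrapped point of $X$ has an inward edge that does not lead to $Z$. For each level of the cover in $U$ within a small fixed distance of such a point, take the branch of depth $M$ along the edge in that position.

These branches are disjoint and stay away from $Z$. Otherwise a reduced path with at most $2M+2$ thresholds and both ends near $Z$ would pass through the first threshold of a branch, which is far from $Z$. At a level of $U$ very close to a trapped point, the kept rectangle is available. It expresses $v$ through its double difference and three levels of the preceding kind.

The terms of \eqref{eq:hardy} with $\omega_R\ne1$ involve only levels within $O(\eta)$ of $X$. By \eqref{eq:branch} on the disjoint branches, their total is at most an absolute multiple of the double sum in \eqref{eq:hardy2}, plus $C\kappa^{-M}\sum_{x\in U}v(x)^2$. A sufficiently large absolute $M$ absorbs the last term. This proves \eqref{eq:hardy2}.

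Next choose a smooth unimodal $\vartheta\in[0,1]$, supported in $(0,1)$ and equal to one on $[\eta,1-\eta]$. Choose a smooth $\varrho\in[0,1]$ that vanishes on the support of $\vartheta$ and equals one outside $[0,1]$. No threshold adjacent to $0$ or $1$ belongs to $Z$. Hence, for small $\eta$:
\begin{enumerate}[(i)]
\item no threshold has two values within $2\eta$ of $\{0,1\}$;
\item every level of $[0,1]$ within $2\eta$ of an endpoint belongs to a rectangle with $\omega_R=1$ and with $\vartheta=1$ at the other three values. One rectangle and cell serve for each endpoint.
\end{enumerate}
All cutoffs can be taken from a fixed countable family. Define
\[
b_{Rc}=\varepsilon_{Rc}\,\omega_R\prod_{d\in R\setminus\{c\}}\vartheta\circ a_d,\qquad
B_Rv=\sum_{c\in R}b_{Rc}\,v\circ a_c,
\]
\[
\mathsf Qv=(1-\varrho)v-\frac1{100}\sum_R\sum_{c\in R}(b_{Rc}B_Rv)\circ a_c^{-1}.
\]
The operator $\mathsf Q$ acts on functions on $\R$, with terms extended by zero. On square-summable functions on the levels of the cover, the same formula defines the real symmetric operator $\mathbf Q=1-\varrho-B^*B/100$. It satisfies
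\begin{equation}\label{eq:gap}
\|\mathbf Q\|<1 .
\end{equation}
Since $\|B\|^2\le48$, it is enough to show that $\varrho+B^*B$ is bounded below. By (i), $\prod_{d\in R}\vartheta(a_d)=\min_{d\in R}\vartheta(a_d)$. Apply \eqref{eq:hardy2} to $v/\vartheta$ with $U=\{\vartheta^2\ge t\}$, and integrate over $t\in(0,1)$. This gives $\sum_{\vartheta(x)>0}v(x)^2\le C\|Bv\|^2$. The other levels in $[0,1]$ are controlled by (ii), and those outside by $\varrho$.

\subsection{Approximate bicycles}

Fix the cutoffs. A \emph{realisation with error $\eta$} of a labelled graph assigns a point of $\J$ to each threshold and a real number to each level. It must satisfy $|a_c(y)-x|\le\eta$ and $\operatorname{dist}(y,\J_c)\le\eta$ on each edge $(y,x)$ labelled $c$.

A \emph{fold} identifies two equally labelled edges at a node, together with their other ends. As the $a_c$ are bi-Lipschitz, a fold multiplies the error by at most a constant. Label sequences of closed paths are elements of a free group, the fundamental group of the graph with two nodes and six edges. Two facts from Stallings (1983) are needed.
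\begin{itemize}
\item Repeatedly folding a finite connected graph gives a pattern whose fundamental group is the subgroup formed by the labels of the original closed paths at a base point.
\item A label-preserving map between connected patterns is injective on fundamental groups. If it is also surjective on them, the map is injective.
\end{itemize}

\begin{lemma}\label{lem:bic}
For almost every $a\in\A$ satisfying \eqref{eq:sep}, there is $C$ such that, for all large $n$, no bicycle with at most $n$ edges has a realisation with error $\exp(-\exp(C\log^3n))$.
\end{lemma}

\begin{proof}
Work on the event that the derivatives $a_c'$ lie in a fixed compact subset of $(0,\infty)$. By \eqref{eq:sep}, a pattern realised with a small error has no double edges.

\emph{Separated realisations.} Fix a bicycle without double edges and with at most $n$ edges. Consider realisations with error $\eta=l^{-3l}$ whose thresholds are more than $4\cdot2^{-l}$ apart. Take the spanning tree in ($*$). Specify the location of its root to within $\eta$, and specify bumps of scale $l$ whose plateaux contain the one or two thresholds of the omitted edges. There are at most $C4^l/\eta$ choices. Neither bump reaches another threshold.

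Vary the coefficients of these bumps along the two directions in ($*$), with coordinates $\tau\in\R^2$, and hold everything else fixed. The tree constraints do not involve $\tau$, so they determine all locations to within $C^n\eta$. The omitted edges then confine $\tau$ to a set of diameter $C^n\eta\,l^l$. Such a realisation thus exists with probability at most
\[
C4^l\eta^{-1}(C^n\eta\,l^l)^2\le C^{3n}4^ll^{-l}.
\]
There are at most $(Cn)^{2n}$ bicycles. By the Borel--Cantelli lemma, almost surely there is no such realisation for large $n$ and any $l\ge n^2$.

\emph{Merging thresholds.} Put $l_0=n^2$ and $l_{i+1}=\lceil4l_i\log_2l_i\rceil$. A bicycle realised with error $l_{i+1}^{-3l_{i+1}}$ has two thresholds within $4\cdot2^{-l_{i+1}}$. Identify them and fold. The resulting quotient is realised with error $C^n2^{-l_{i+1}}\le l_i^{-3l_i}$. It has minimum degree at least two and at least two independent cycles.

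If it has three or more, take a connected subgraph with exactly three and minimum degree at least two. This subgraph consists of at most six paths between nodes of degree at least three. Deleting the longest leaves a graph containing a bicycle with at most $5/6$ as many edges. Pass to that bicycle. Otherwise the quotient is itself a bicycle, and one passes to it.

\emph{Length of the process.} Consider consecutive moves of the second kind during which the number of edges stays above half its initial value. Some edge of the last bicycle has exactly one preimage in each earlier one. Delete these edges and keep all nodes. Each graph now has one or two components, each with one cycle, and the maps between the graphs are onto and not injective.

Each map therefore either merges two components or wraps a cycle at least twice around its image. In both cases the product of the cycle lengths falls by a factor of at least two. So there are at most $2\log_2n$ such consecutive moves, and the whole process has fewer than $J=\lceil C\log^2n\rceil$ moves. Hence no bicycle is realised with error $l_J^{-3l_J}$. Since $\log l_J=O(\log^3n)$, the lemma follows.
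\end{proof}

\subsection{From the cover to the line}\label{s:trace}

Let $\mathsf M_j$ be convolution with a smooth, even, compactly supported probability density at scale $2^{-j}$. Put $\Pi_j=\mathsf M_{j+1}-\mathsf M_j$, so that $\|\Pi_j\|_{H^1\to H^r}\le C2^{-j(1-r)}$ for $0\le r\le1$. Set $p=p_j=\lceil\log^3j\rceil$.

\begin{lemma}\label{lem:transfer}
Fix the cutoffs. For almost every $a\in\A$ satisfying \eqref{eq:sep} and \eqref{eq:gap}, there are $\sigma\in(0,1/4)$ and $\rho_1<1$ such that, for all large $j$,
\[
\|\Pi_j\mathsf Q^{p}\|_{H^r\to H^r}\le\rho_1^{p},\qquad|r-1/2|\le\sigma .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: reduction to $L^2$.} Write $\mathsf Q^pv=\sum_wm_w\,v\circ f_w$. Here $w$ runs over reduced label sequences of at most $p$ steps, and $f_w(x)$ is the end of the path $(x,w)$ that starts at $x$. The coefficient $m_w(x)$ is the entry of $\mathbf Q^p$ between the ends of that path in the cover. It has compact support and $C^2$ norm at most $C^p$. It vanishes unless each edge of the path labelled $c$ has its threshold in $\J_c$.

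For a smooth compactly supported $\beta$ and an integer $i$, define
\[
\mathsf Sv=\sum_wm_w\,\beta(\log f_w'-i)\,(f_w')^{1/2}\,v\circ f_w .
\]
This is zero unless $|i|\le Cp$. It suffices to prove that, for each fixed $\beta$ and some $\rho_2<1$,
\begin{equation}\label{eq:L2}
\|\Pi_j\mathsf S\|_{L^2\to L^2}\le\rho_2^p\qquad\text{for all $i$ and all large $j$.}
\end{equation}
Indeed, a smooth partition $\sum_i\beta_0(\cdot-i)=1$, applied to $\log f_w'$, splits $\mathsf Q^p$ into $O(p)$ operators $\mathsf Q_i$. Taking $\beta(t)=e^{-t/2}\beta_0(t)$ gives $\|\Pi_j\mathsf Q_i\|_{L^2\to L^2}\le e^{-i/2}\rho_2^p$. Differentiating and taking $\beta(t)=e^{t/2}\beta_0(t)$ gives $\|\Pi_j\mathsf Q_i\|_{H^1\to H^1}\le e^{i/2}\rho_2^p+C^p2^{-j}$. The last term covers the parts in which $v$ is not differentiated. By interpolation the norm on $H^r$ is at most $Ce^{i(r-1/2)}\rho_2^p$, and a small $\sigma$ gives the lemma.

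To prove \eqref{eq:L2}, restrict $a$ to one of countably many classes on which the $C^3$ norm, a positive lower bound for $a_c'$, and the constants of Lemma \ref{lem:bic} are uniform, and $\|\mathbf Q\|\le\rho_0<1$. Fix $\rho\in(\rho_0,1)$ and put
\[
l=\lfloor\sqrt j\rfloor,\qquad\delta=2^{-l},\qquad\lambda=l^{-l},\qquad q=j .
\]
Then $C^{p^2}=\delta^{-o(1)}$, $\lambda$ is smaller than every fixed power of $\delta$, and $\lambda=2^{-o(j)}$.

Condition on all coefficients of $\Xi$ except those of scale $l$. If no value of the latter puts $a$ in the class, there is nothing to prove. Otherwise fix one such value, and call the resulting function $\bar a$. Changing these coefficients moves paths of at most $p$ steps by at most $C^p\lambda$. Replace $m_w\beta(\log f_w'-i)$ by its value $\bar m_w$ under $\bar a$. This changes $\mathsf S$ by at most $C^p\lambda/\delta$ in norm, which is negligible.

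\textbf{Step 2: a bound on the coefficients.} Under $\bar a$, let $\mathbf R_z=\sum_{k\ge0}z^{-k}\mathbf Q^k$ for complex $z$ with $|z|=\rho$. For a path $\gamma$ with $|\gamma|$ steps and ends $x,x'$ in the cover, put
\[
\Gamma(\gamma)=\max\Big\{36^{-|\gamma|},\ \max_{|z|=\rho}|\mathbf R_z(x,x')|\Big\}.
\]
Cauchy's formula gives $|\bar m_w(x)|\le C\rho^p\,\Gamma(x,w)$. The function $\Gamma$ is unchanged by reversing the path, and
\begin{equation}\label{eq:env}
\sum_w\Gamma(x,w)^2\le C,\qquad\Gamma(\gamma_1\gamma_2)\le C\,\Gamma(\gamma_1)\Gamma(\gamma_2)
\end{equation}
whenever $\gamma_1\gamma_2$ is reduced. The first bound is Minkowski's inequality applied to the series. For the second, the junction $x''$ separates $x$ from $x'$ in the tree. Decomposing walks at their first visit to $x''$ gives
\[
\mathbf R_z(x,x')\,\mathbf R_z(x'',x'')=\mathbf R_z(x,x'')\,\mathbf R_z(x'',x'),
\]
and $\operatorname{Re}\mathbf R_z(x'',x'')\ge1/2$ by the spectral theorem.

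For $|\gamma|\le p$, moving the starting level by at most $\sqrt\delta$ changes $\Gamma$ by a factor of at most two. Indeed, the terms with $k\le p^2$ change by at most $C^{p^2}\sqrt\delta$, the rest total $O((\rho_0/\rho)^{p^2})$, and both are $o(36^{-p})$. Regard $\Gamma$ as a function of the starting level and the labels. Its symmetry and \eqref{eq:env} then hold up to constants for every value of the scale-$l$ coefficients.

\textbf{Step 3: the expected trace.} The convolution kernel $k_j$ of $\Pi_j^*\Pi_j$ has integral zero, bounded $L^1$ norm, supremum $O(2^j)$ and support of radius $O(2^{-j})$. One has
\[
\|\Pi_j\mathsf S\|^{2q}\le\operatorname{tr}(\mathsf S^*\Pi_j^*\Pi_j\mathsf S)^q
=\int\sum_{(w_\nu,w_\nu')}\prod_{\nu=1}^q
\frac{\bar m_{w_\nu}(x_\nu)\,\bar m_{w_\nu'}(x_\nu')\,k_j(\xi_\nu)}{\big(f_{w_\nu}'(x_\nu)f_{w_\nu'}'(x_\nu')\big)^{1/2}}\,dz_1\cdots dz_q,
\]
where $x_\nu=f_{w_\nu}^{-1}(z_\nu)$, $x_\nu'=f_{w_\nu'}^{-1}(z_{\nu+1})$, $z_{q+1}=z_1$ and $\xi_\nu=x_\nu-x_\nu'$. Each term involves $2q$ paths, run backwards from the $z_\nu$. A \emph{visit} is a passage of one of them through a threshold.

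Fix the $z_\nu$ and the labels. Call a visit \emph{isolated} if, under $\bar a$, no other visit is within $10\delta$. In each factor that has an isolated visit, select one, together with the bump of scale $l$ centred nearest to it. That bump affects no other visit. The factors are therefore independent given the unselected coefficients.

At a selected visit, vary the coefficient by $\tau e$. Here $e\in V$ is zero on the edge by which the backward path enters and one on the edge by which it leaves. Then
\[
C^{-p}\lambda\le|\partial_\tau\xi_\nu|\le C^p\lambda,\qquad|\partial^2_\tau\xi_\nu|\le C^p\lambda^2 .
\]
After changing variables from $\tau$ to $\xi_\nu$, the kernel $k_j$ is integrated against a function with Lipschitz constant at most $C^p\lambda^{-2}$. Since $k_j$ has integral zero, the conditional mean of the factor is at most $C^p\lambda^{-2}2^{-j}$ in absolute value. This is eventually smaller than $C^{-p}$ for every fixed $C$. The mean is zero unless, for all values of the coefficient, $|\xi_\nu|\le\delta$ and each edge labelled $c$ has its threshold within $\delta$ of $\J_c$. From now on, sums are restricted to paths with the last property.

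Let $\iota$ count the visits that have no other visit within $11\delta$ under $a$. All these are isolated. With $\bar k=|k_j|+\one_{[-\delta,\delta]}$, it follows that for any fixed $C_1$ and large $j$ the expected trace is at most
\[
(C\rho^p)^{2q}\,\E\int\sum C_1^{-\iota}\prod_{\text{paths}}\Gamma\;
\prod_\nu\frac{\bar k(\xi_\nu)}{(f_{w_\nu}'f_{w_\nu'}')^{1/2}}\,dz .
\]
Let $\mathcal D=\prod_\nu f_{w_\nu'}'/f_{w_\nu}'$. Where $\mathcal D\le1$, use the variables $z_1,\xi_1,\dots,\xi_{q-1}$. The derivative factors and the Jacobian combine to $\mathcal D^{1/2}/f_{w_q'}'\le C^p$. Where $\mathcal D>1$, use $z_1,\xi_q,\dots,\xi_2$, which gives $\mathcal D^{-1/2}/f_{w_1}'\le C^p$. Bound the one remaining kernel by $C2^j$.

In either set of variables, the $2q$ paths can be ordered and oriented so that the start of each is determined by the preceding ones. Step 4 shows that, for a suitable $C_1$ and any values of the integration variables,
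\begin{equation}\label{eq:count}
\sum C_1^{-\iota}\prod_{\text{paths}}\Gamma\le e^{o(qp)} .
\end{equation}
The expected trace is then at most $2^jC^{p+q}\rho^{2qp}e^{o(qp)}=\rho^{2qp}e^{o(qp)}$. Markov's inequality and the Borel--Cantelli lemma give \eqref{eq:L2} for any $\rho_2>\rho$.

\textbf{Step 4: proof of \eqref{eq:count}.} By Lemma \ref{lem:bic} for $\bar a$, no bicycle with at most $8p$ edges has a realisation with error $\delta^{1/3}$ under $a$. Call a visit \emph{old} if it is within $\sqrt\delta$ of an earlier visit. The \emph{head} of a path consists of its steps up to and including its last old visit. The remaining steps form its \emph{tail}. Any two tail visits are more than $\sqrt\delta$ apart.

\emph{Heads.} Given the preceding paths, there are at most $Cqp$ possible heads of a given length. To see this, first take all heads whose last visit is within $\sqrt\delta$ of one specified visit of an earlier path. Cut them at their last threshold, and join them at both ends. The fundamental group is generated by loops with at most $4p$ edges. If the labels of two of them did not commute, folding these two loops would give an excluded bicycle. Commuting elements of a free group generate a cyclic group, so the whole folded graph has at most one cycle. In such a graph, at most two reduced paths of a given length join two given nodes.

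Next take all heads whose last visit is within $\sqrt\delta$ of an earlier visit of the same head. Identify these two visits in each head, and join the heads at their start. As before, the folded graph has at most one cycle. A reduced path of a given length from the root, ending at a node it has already visited, is determined by its direction around the cycle and its number of turns. This gives $O(p)$ paths. There are at most $2qp$ earlier visits and six choices for the last label, so the bound follows.

\emph{Tails.} Suppose a tail visit has another visit within $11\delta$. Follow the paths through the two visits in both directions for as long as their labels agree. This gives two strands, possibly single nodes, with the same labels. Corresponding nodes are distinct because the paths are reduced, and they lie within $C^p\delta$ of each other. Call the set of tail visits on the first strand a \emph{run}. A tail visit is not old, so its counterpart comes later, is old, and lies in a head. Distinct tail visits have distinct counterparts, even across runs.

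Choose a minimal family of runs with the same union as all runs, and let $n_0$ be its size. Runs are intervals, so each visit belongs to at most two. The claim is that
\begin{equation}\label{eq:runs}
n_0\le Cq\log j .
\end{equation}
Discard the at most $4q$ runs containing the first visit of a tail. For each remaining run, the first strand lies inside a tail and the second in a head. Its strands meet those of boundedly many other runs, because strands can meet only when the runs overlap or when they touch at an end. So there are $n_1\ge(n_0-4q)/C$ runs with pairwise disjoint strands.

In the disjoint union of the $2q$ paths, glue together the two strands of each of these runs. By maximality of the strands, the result is a pattern. It has degrees at most four, a realisation with error $C^p\delta$, and $n_1-2q$ more edges than nodes.

In this pattern, grow a ball until the number of edges leaving it is at most $\epsilon$ times its number of nodes. Remove it and repeat. Every radius is $O(\epsilon^{-1}\log(qp))$, hence at most $p$ for $\epsilon=C\log(qp)/p$. Each ball then has at most one cycle, since otherwise it contains a bicycle with at most $4p+2$ edges. Therefore $n_1-2q\le C\epsilon qp$, which proves \eqref{eq:runs}.

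\emph{Summation.} Shrink the $n_0$ runs so that they are disjoint with the same union, and split off the first and last step of each. What remains of a run is a \emph{matched} piece. It has a twin in a head, with the same labels up to reversal and nearby nodes. The twins have no steps in common. Treat all other tail steps as single pieces. There are at most $2n_0+\iota'$ of these, where $\iota'\le\iota$ counts the tail visits in no run. Cutting the heads at the ends of the twins and using \eqref{eq:env} gives
\[
\prod_{\text{paths}}\Gamma\le C^{q\log j+\iota'}\prod_{\text{matched pieces}}\Gamma^2 .
\]
There are $\exp(O(q\log^2j))$ ways to specify the lengths of the paths and heads and the ends of the runs, and these data determine $\iota'$. Fix them, and sum over the labels from the last piece to the first. Each head contributes at most $Cqp$. Each matched piece contributes at most $C$, by \eqref{eq:env}, and each single step at most $36$. A large $C_1$ absorbs the factor $C^{\iota'}$. The total is $\exp(O(q\log^2j))=e^{o(qp)}$.
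\end{proof}

\begin{lemma}\label{lem:apriori}
For almost every $a\in\A$ and every $y_0\notin Z_0$, there are an open interval $I\ni y_0$, $\sigma>0$ and $C$ such that, for all $\chi\in\mathcal X$,
\[
\|\chi\|_{H^{1/2+\sigma}}\le C\|\chi\|_{L^2}+C\sum_R\|A_R\chi\|_{H^1(\J_R\setminus I)} .
\]
\end{lemma}

\begin{proof}
Take the cutoffs of Section \ref{s:loc}, and an interval $I$ near whose closure all $\omega_R$ vanish. The cutoffs come from a countable family, so Lemma \ref{lem:transfer} applies outside one null set.

Put $v=\vartheta\chi$. Then $\varrho v=0$ and $B_Rv=\omega_R\big(\prod_{d\in R}\vartheta\circ a_d\big)A_R\chi$. Thus the $H^1$ norm of $\mathcal E=v-\mathsf Qv$ is bounded by a multiple of the last sum in the statement, which may be assumed finite. Apply $\Pi_j$ to $v=\mathsf Q^{p_j}v+\sum_{k<p_j}\mathsf Q^k\mathcal E$ and sum over $j\ge j_0$:
\[
\Big(1-\sum_{j\ge j_0}\Pi_j\mathsf Q^{p_j}\Big)v=\mathsf M_{j_0}v+\sum_{j\ge j_0}\Pi_j\sum_{k<p_j}\mathsf Q^k\mathcal E .
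\]
Since $\sum_j2^{-j/4}C^{p_j}<\infty$, the right side has $H^{1/2+\sigma}$ norm at most $C(\|v\|_{L^2}+\|\mathcal E\|_{H^1})$. Since $\sum_j\rho_1^{p_j}<\infty$, for large $j_0$ the operator on the left is inverted by the same Neumann series on $H^{1/2-\sigma}$ and on $H^{1/2+\sigma}$. This bounds $v$ in $H^{1/2+\sigma}$. Near $0$ and $1$, property (ii) of Section \ref{s:loc} expresses $\chi$ through $v$ and $A_R\chi$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key} and Theorem \ref{thm:id}}\label{s:id}

Let $\K(a)$ be the space of $\chi\in\mathcal X$ with $A\chi=0$. Let $\K_I(a)$ be the larger space in which the equations are imposed only outside $I$. For $I$ as in Lemma \ref{lem:apriori}, compactness of the Sobolev embedding shows that both are finite-dimensional spaces of continuous functions.

\paragraph{Deforming solutions.} Fix $a^0$, and let $\A_1$ be a Borel set of full probability within $\A$ on which Lemmas \ref{lem:defect} and \ref{lem:apriori} hold. Let $b=\zeta_{li}e$, where $e$ is the indicator of a row or a column. On any line in the direction $b$, partition the points of $\A_1$ according to $\dim\K$. Only countably many points are isolated in their class, and the conditional law on the line has no atoms. Hence, for almost every $a$ and every such $b$, there are nonzero $t_n\to0$ with
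\[
a+t_nb\in\A_1,\qquad\dim\K(a+t_nb)=\dim\K(a).
\]
Fubini's theorem applies here because $\dim\K$ is Borel on $\A_1$. Indeed, $\dim\K\ge k$ means that for some $n$ there are $k$ solutions, orthonormal in $L^2$, with $H^{1/2+1/n}$ norm at most $n$.

If $b$ is supported in $I$, the spaces $\K(a+t_nb)$ lie in $\K_I(a)$. Along a subsequence they converge to a subspace of $\K(a)$ of full dimension. Thus each $\chi\in\K(a)$ is the uniform limit of some $\chi_n\in\K(a+t_nb)$.

\paragraph{First derivatives.} Let $O=I\cap\operatorname{int}\J_R$. With superscripts indicating the index function,
\[
-A_R^a(\chi_n/t_n)=\frac{(A_R^{a+t_nb}-A_R^a)\chi_n}{t_n}\longrightarrow\zeta_{li}\,m,
\qquad m=\sum_{c\in R}\varepsilon_{Rc}\,e_c\,\chi'\circ a_c,
\]
in the sense of distributions on $O$. So $\zeta_{li}m$ belongs to the finite-dimensional space $A_R\K_I(a)$ for every bump supported in $O$. This forces $m$ to have finite support in $O$.

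As $Z_0$ is countable, $m$ has countable support in $\operatorname{int}\J_R$. But $m$ is the derivative of a continuous function, and a continuous function that is locally constant outside a closed countable set is constant. Hence $m=0$. Letting $e$ range over rows and columns gives, for almost every $a$ and all $\chi\in\K(a)$,
\begin{equation}\label{eq:first}
\chi'\circ a_c=\chi'\circ a_d\quad\text{on }\operatorname{int}\J_R,\qquad c,d\in R .
\end{equation}

\paragraph{Second derivatives.} Shrink $\A_1$ so that \eqref{eq:first} holds on it. Repeat the argument with the operator $\chi\mapsto\chi'\circ a_c-\chi'\circ a_d$ in place of $A_R$, where $c,d$ form a column and $e$ indicates the row of $c$. Differentiation in the sense of distributions is justified because $a\in C^3$. Now $\zeta_{li}\,\chi''\circ a_c$ lies in a fixed finite-dimensional space of derivatives of continuous functions. As before it has finite support, and so it vanishes. Therefore
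\begin{equation}\label{eq:second}
\chi''=0\ \text{ near }a_c(y)\qquad\text{for }c\in R,\ y\in\operatorname{int}\J_R\setminus Z_0 .
\end{equation}

\paragraph{Part (a).} Suppose the support $\Sigma$ of $\chi''$ in $(0,1)$ is not empty. Consider a rectangle with values in $(0,1)$, one of which is in $\Sigma$. By \eqref{eq:first} all four are in $\Sigma$, and by \eqref{eq:second} its threshold is in $Z_0$. These rectangles therefore form a subgraph of the incidence graph with finite components. In it, each level has its two inward edges and each threshold has degree at least four.

Each component thus has more edges than nodes. Without a tie it would contain two long cycles, contrary to Lemma \ref{lem:defect}(b). If it has a tie, some level adjacent to the tie is not trapped and has an inward edge to another threshold. A reduced path that starts along this edge can be continued for ever. By Lemma \ref{lem:defect}(b) it never repeats a node, contrary to finiteness. So $\Sigma$ is empty and $\chi$ is affine.

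\paragraph{Part (b).} Take $\sigma$ from Lemma \ref{lem:apriori}, and recall that $H^{1/2+\sigma}\subset C^\sigma$. If (b) failed, there would be $\chi_n$ vanishing at $0$ and $1$ with $\|\chi_n\|_{H^{1/2+\sigma}}=1$ and $\|A\chi_n\|_{H^1}\to0$. A subsequence converges uniformly to an element of $\K(a)$ vanishing at $0$ and $1$, which is zero by (a). This contradicts Lemma \ref{lem:apriori}.

\paragraph{Theorem \ref{thm:id}.} Let $\widetilde L$ be another normalised inverse link compatible with the observed DFs. Then $\chi=\widetilde L\circ\Phi$ is bounded and monotone on $[0,1]$, and $A\chi=0$ by \eqref{eq:rect}. By (a) and the normalisation, $\chi$ is the identity. So $\widetilde L=L$ on $[u_0,u_1]$. At the stated thresholds, the counterfactual $\widetilde F^0_{gt}$ under $\widetilde L$ satisfies $\widetilde L(\widetilde F^0_{gt})=L(F^0_{gt})=\widetilde L(F^0_{gt})$. Hence $\widetilde F^0_{gt}=F^0_{gt}$ there. \qed

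\subsection{Proof of Proposition \ref{prop:neg}}

\paragraph{Part (a).} Write $a_c=L\circ F^0_c$. Of the four pre-treatment indices, one, $a_-$, is strictly smallest throughout $\J$. The opposite one, $a_+$, is strictly largest. Call the others $a_1$ and $a_2$. The points $a_{h1}(y)$ and $a_{g1}(y)$ are distinct and lie in $(a_-(y),a_+(y))$. On the closure of this interval, choose a smooth $\chi$ that equals one at $a_{h1}(y)$ and vanishes near the other five values $a_c(y)$.

The equation
\[
\chi\circ a_++\chi\circ a_-=\chi\circ a_1+\chi\circ a_2
\]
extends $\chi$ to the right by solving for its first term, and to the left by solving for its second. Finitely many such steps cover $\J$. The extension is $C^k$ because all four terms vanish near $y$. Extend $\chi$ further to a compactly supported $C^k$ function on $\R$.

For small $\epsilon\ne0$, $\widetilde L=L+\epsilon\,\chi\circ L$ is an inverse link satisfying \eqref{eq:rect}. The counterfactual $\widetilde F^0_{g1}$ that it defines through \eqref{eq:cf} is increasing on $\J$, so it extends to a DF. Finally, $\widetilde L(\widetilde F^0_{g1}(y))=\widetilde L(F^0_{g1}(y))+\epsilon$.

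\paragraph{Part (b).} Let $\Psi$ be a smooth increasing diffeomorphism of $\R$ that moves $L(F^0_{gt}(y))$ and fixes $L(u)$ for every value $u\in(0,1)$ of the untreated DFs. Put $\widetilde L=\Psi\circ L$, and replace each $F^0_c$ by the DF $\widetilde L^{-1}\circ L\circ F^0_c$. The assumptions and the observed DFs are preserved, while $F^0_{gt}(y)$ changes. \qed

\subsection{Proof of Theorem \ref{thm:clt}}

Put $\mathsf A_Rf=\sum_{c\in R}\varepsilon_{Rc}f\circ F_c$, which equals $A_R(f\circ\Phi)$ on $\J_R$. Let $\mathcal S_K$ be the polynomials of degree at most $K$ that vanish at $u_0$ and $u_1$. Write $\Prob_N$ for the sample mean.

\paragraph{Discretisation.} With probability tending to one, the retained points for $R$ are the grid points of an interval whose ends are within $N^{-1/3}$ of those of $\J_R$. There are at most $2^6$ such choices for the three rectangles. It suffices to prove the expansion \eqref{eq:lin} and tightness along any deterministic sequence of choices, with a limiting influence function that does not depend on the sequence.

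Markov's polynomial inequality gives $\|f\|_{C^k}\le CK^{2k}\|f\|_\infty$ on $\mathcal S_K$ for $k\le2$, also when the left norm is taken on $[u_0-K^{-2},u_1+K^{-2}]$. Comparing sums with integrals and using Proposition \ref{prop:key}(b),
\[
\big|\|\mathsf Af\|_N^2-\|\mathsf Af\|_{H^1}^2\big|\le C\Delta\|f\|_{C^2}^2\le C\Delta K^8\|\mathsf Af\|_{H^1}^2,\qquad f\in\mathcal S_K .
\]
Since $\Delta K^8\to0$, it follows that $\|f\|_{C^\sigma}\le C\|\mathsf Af\|_N$ on $\mathcal S_K$. Let $f_{Nu}\in\mathcal S_K$ represent evaluation at $u$, so that $f(u)=\langle\mathsf Af,\mathsf Af_{Nu}\rangle_N$. Then
\begin{equation}\label{eq:rep}
\|\mathsf A(f_{Nu}-f_{Nu'})\|_N\le C|u-u'|^\sigma .
\end{equation}

\paragraph{Linearisation.} By Jackson's theorem, some normalised polynomial $L_K$ of degree at most $K$ is within $O(N^{-1})$ of $L$ in $C^1$ on a neighbourhood of $[u_0,u_1]$. Define
\[
z_R(W;y)=\sum_{c\in R}\varepsilon_{Rc}L'(F_c(y))\psi_c(W;y),\qquad
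\varphi_{Nu}(W)=-\langle z(W),\mathsf Af_{Nu}\rangle_N .
\]
Equation \eqref{eq:rect} and a Taylor expansion give $\widehat{\mathsf A}L_K=\Prob_Nz+O_p(N^{-1})$ uniformly. In particular, $\|\widehat{\mathsf A}L_K\|_N=O_p(\Delta^{-1}N^{-1/2})$. Uniformly on $\mathcal S_K$,
\[
\|(\widehat{\mathsf A}-\mathsf A)f\|_N\le O_p(K^2\Delta^{-1}N^{-1/2})\,\|\mathsf Af\|_N .
\]
The normal equations for $\widehat L-L_K\in\mathcal S_K$ therefore give, uniformly in $u$,
\begin{equation}\label{eq:lin}
\widehat L(u)-L(u)=\Prob_N\varphi_{Nu}+O_p(K^2\Delta^{-2}N^{-1})=\Prob_N\varphi_{Nu}+o_p(N^{-1/2}).
\end{equation}

\paragraph{Convergence of the influence functions.} Each $z_R(W;\cdot)$ is a uniformly Lipschitz function plus at most four bounded jumps. A jump falls in a given grid interval with probability at most $C\Delta$. Hence, for every deterministic $e$,
\begin{equation}\label{eq:var}
\E\langle z,e\rangle_N^2\le C\|e\|_N^2,\qquad|\langle z,e\rangle_N|\le C\Delta^{-1}\|e\|_N .
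\end{equation}
Let $\mathcal H$ be the completion of $\bigcup_K\mathcal S_K$ under $\|\mathsf A\cdot\|_{H^1}$. By Proposition \ref{prop:key}(b), evaluation at $u$ has a representer $f_u\in\mathcal H$. For a fixed polynomial $f\in\mathcal H$, the variable $\langle z,\mathsf Af\rangle_N$ converges boundedly and almost surely to
\[
\ell(f)=\sum_R\int_{\J_R}\big\{z_R\,\mathsf A_Rf\,dy+(\mathsf A_Rf)'\,dz_R\big\}.
\]
By \eqref{eq:var}, $\ell$ extends to a bounded map from $\mathcal H$ to $L^2(\Prob)$.

The norm comparison above gives $\limsup\|\mathsf Af_{Nu}\|_N\le\|f_u\|_{\mathcal H}$. Therefore
\[
\limsup\|\mathsf A(f_{Nu}-f)\|_N^2\le\|f_u\|_{\mathcal H}^2-2f(u)+\|f\|_{\mathcal H}^2=\|f_u-f\|_{\mathcal H}^2 .
\]
Letting $f\to f_u$ and using \eqref{eq:var} shows that $\varphi_{Nu}\to\varphi_u:=-\ell(f_u)$ in $L^2(\Prob)$. The limit does not depend on the retained points. The central limit theorem now gives convergence of the finite-dimensional distributions, jointly with the empirical DFs.

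\paragraph{Tightness.} Take an even $k$ with $k\sigma>1$. Rosenthal's inequality, \eqref{eq:rep} and \eqref{eq:var} give
\begin{equation}\label{eq:mom}
\E\big|\sqrt N\,\Prob_N(\varphi_{Nu}-\varphi_{Nu'})\big|^k\le C|u-u'|^{k\sigma}\big(1+(\Delta\sqrt N)^{2-k}\big)\le C|u-u'|^{k\sigma}.
\end{equation}
Kolmogorov's tightness criterion completes part (a).

\paragraph{Parts (b) and (c).} By (a) and Markov's polynomial inequality, $\|\widehat L'-L'\|_\infty=O_p(K^2N^{-1/2})$. So with probability tending to one $\widehat L$ is increasing on $[u_0,u_1]$ and $\widehat F^0_{gt}$ is well defined. Moreover $\widehat F^0_{gt}-F^0_{gt}=O_p(N^{-1/2})$ uniformly. For each of the four probabilities $F$ in \eqref{eq:cf}, uniformly on $\Y$,
\[
\widehat L(\widehat F)-L(F)=L'(F)(\widehat F-F)+(\widehat L-L)(F)+o_p(N^{-1/2}).
\]
Substituting in $\widehat L(\widehat F^0_{gt})=\widehat L(\widehat F_{gs})+\widehat L(\widehat F_{ht})-\widehat L(\widehat F_{hs})$ proves (b). Subtraction proves (c). \qed

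\subsection{Proof of Theorem \ref{thm:boot}}

Let $\Prob_N^*$ be the bootstrap mean and $\mathbb G_N^*=\sqrt N(\Prob_N^*-\Prob_N)$. Under the joint law of the data and the resampling, $\widehat F^*_c-F_c=\Prob_N^*\psi_c+O_p(N^{-1})=O_p(N^{-1/2})$ uniformly. These are the only properties of the empirical DFs used in the expansions above. Hence \eqref{eq:lin} also holds for $\widehat L^*$ and $\Prob_N^*$.

For each $u$,
\[
\E\big[\mathbb G_N^*(\varphi_{Nu}-\varphi_u)\big]^2\le\E(\varphi_{Nu}-\varphi_u)^2\to0 .
\]
For $\phi=\varphi_{Nu}-\varphi_{Nu'}$, apply Rosenthal's inequality first conditionally and then to $\Prob_N\phi^2$. As in \eqref{eq:mom},
\[
\E|\mathbb G_N^*\phi|^k\le C\,\E(\Prob_N\phi^2)^{k/2}+CN^{1-k/2}\E|\phi|^k\le C|u-u'|^{k\sigma}.
\]
So the bootstrap process is asymptotically equicontinuous, unconditionally and hence conditionally in probability. Equicontinuity and the common limit $\varphi_u$ also show that changing the retained points alters either expansion by $o_p(N^{-1/2})$ uniformly.

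It follows that $\sqrt N(\widehat L^*-\widehat L)$ is asymptotically equicontinuous and equals $\mathbb G_N^*\varphi_u+o_p(1)$ at each $u$. The bootstrap central limit theorem for sample means and empirical DFs gives its conditional convergence, jointly with that of the $\sqrt N(\widehat F_c^*-\widehat F_c)$. The expansion in parts (b) and (c) above gives the remaining statements. \qed

\end{document}
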